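\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb}

\newcommand{\End}{\mathsf{End}}
\newcommand{\Call}[1]{\mathsf{Call}\ #1}
\newcommand{\Cond}[3]{\mathsf{If}\ #1\ \mathsf{Then}\ #2\ \mathsf{Else}\ #3}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\main}{\mathsf{main}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\vis}{\mathrm{vis}}

\title{No Needless Waiting!}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\subtitle{Optimal Amendment of Choreographies}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
A choreography describes a protocol from a global viewpoint. It can be compiled only if every process is told about the choices that affect it, and amendment inserts the missing messages. Cruz-Filipe and Montesi showed that the standard amendment can forbid executions of the original protocol. They proved a correspondence that holds up to extending executions and permuting their steps.

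We give a polynomial-time amendment that inserts only selections, routed through auxiliary processes. It satisfies a stronger correspondence for every program with finitely many, possibly recursive, procedures. It is also optimal: in the symbolic semantics, its output is weakly bisimilar to its input whenever any finite-state network is. We characterise the programs for which this happens and show that recognising them is coNP-complete. We also prove that no amendment preserves the executions of every choreography, and that optimality requires auxiliary processes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In choreographic programming, a single program lists the communications of all participants in a protocol. A compiler, called \emph{Endpoint Projection} (EPP), derives the code of each participant~\cite{CM20,M23}. Concurrency is implicit: instructions that involve different processes may run in either order.

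EPP rejects choreographies in which a process depends on a choice that it has not been told about. Here is an example from~\cite{CM23}.
\begin{equation}\label{eq:source}
\Cond{p.b}{(q.e\to r.x;\ q.e\to p.x;\ \End)}{(q.e\to r.x;\ \End)}
\end{equation}
Process $q$ sends a value to $r$ in either case, and it may do so before $p$ evaluates $b$. Afterwards, $q$ cannot know whether it should also send to $p$.

\subparagraph{Amendment.}
Such choreographies are repaired by adding \emph{selections}, which are messages carrying a label $\lft$ or $\rgt$. The amendment of~\cite{CM20} places them at the start of each branch. In~\eqref{eq:source}, this makes $q$ wait for $p$ before contacting $r$, so an execution is lost.

Cruz-Filipe and Montesi discovered this loss while formalising amendment in Coq~\cite{CM23}. They proved that an execution of either program can be \emph{extended} until the other program matches it, up to the added selections and a \emph{permutation} of the steps.

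\subparagraph{The problem.}
That guarantee says nothing about the order of events. The authors of~\cite{CM23} point out that a cleverer amendment could handle~\eqref{eq:source} by postponing the selections, but they do not follow this route. We ask how far it leads. Which choreographies can be repaired without changing their executions, and can one procedure repair all of them?

\subparagraph{Contribution.}
We answer both questions for Core Choreographies (CC), the language of~\cite{CM23}, including recursion.
\begin{itemize}
\item We define a polynomial-time amendment (\cref{thm:main}). Once the added steps are hidden, each of its executions is an execution of the original program, with no extension or permutation. In the other direction, only steps of disjoint processes are ever reordered.
\item If any finite-state network, with any hidden steps, is weakly bisimilar to the program, then so is its amendment. This happens exactly when the program is \emph{sequential}, in a sense defined below, and its runs form a regular language (\cref{thm:char}).
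\item This condition is coNP-complete, and decidable in polynomial time in the absence of procedure calls (\cref{thm:complexity}).
\item No choice of amendment allows the permutations to be dropped from the result of~\cite{CM23} (\cref{prop:or}). No optimal amendment can do without new processes (\cref{prop:aux}).
\end{itemize}
The first item uses the semantics of~\cite{CM23}. Optimality refers to the symbolic semantics, which, like EPP itself, does not evaluate expressions. Our proofs are not mechanised.

\subparagraph{Structure of the paper.}
\Cref{sec:background} recalls CC and establishes some facts about its semantics. \Cref{sec:amend} defines the new amendment and proves its properties. \Cref{sec:implications} derives the complexity and impossibility results. \Cref{sec:related} covers related work, and \cref{sec:conclusion} concludes.

\section{Background}
\label{sec:background}

We follow~\cite{CM23,CMP22}, and assume an infinite supply of process names.

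\subsection{Core Choreographies}

\subparagraph{Syntax.}
Choreographies are built from value communications, selections, conditionals and calls.
\begin{align*}
C&::=\eta;C\mid\Cond{p.b}{C_1}{C_2}\mid\Call X\mid\End\\
\eta&::=p.e\to q.x\mid p\to q[l]\qquad\qquad l\in\{\lft,\rgt\}
\end{align*}
A \emph{program} $P$ is a finite set of procedures $X$, each with a body $C_X$ and a finite nonempty set of processes $\ps(X)$. We treat the main choreography as a procedure $\main$ that is never called, and discard procedures that are unreachable from it in the call graph. Programs are \emph{well-formed}: no process communicates with itself, and $\ps(X)$ contains the processes in $C_X$ and includes $\ps(Y)$ whenever $X$ calls $Y$.

\subparagraph{Semantics.}
Each process in $\ps(Y)$ enters a call of $Y$ by an internal step of its own, and need not wait for the others. In~\cite{CM23,CMP22}, a runtime term records who has yet to enter. We obtain the same transitions by unfolding programs into trees.

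An \emph{instruction} $\alpha$ is a communication $\eta$, a \emph{test} $p.b$, or an \emph{entry} $p{:}Y$. Its \emph{leader} is the first process it mentions. A test has the outcomes $\lft$ (then) and $\rgt$ (else); other instructions have the single outcome $\lft$. An \emph{action} $\alpha^o$ is an instruction with an outcome. Instructions and actions are \emph{disjoint} if they have no process in common.

A \emph{tree} is a leaf, or an instruction with a subtree for each outcome, written $\alpha(T_o)_o$. Trees may be infinite. The finite tree $B_X$ is $C_X$ with each $\Call Y$ replaced by the entries $p{:}Y$ for $p\in\ps(Y)$, in a fixed order of processes, followed by a leaf that we call a $Y$-leaf. The tree $T_X$ is $B_X$ with $T_Y$ attached at each $Y$-leaf. We write $T_P$ for $T_\main$.

The \emph{symbolic semantics}, in the style of~\cite{AMP24,AMMQ26}, has two rules.
\[
\alpha(T_o)_o\xrightarrow{\alpha^{o}}T_{o}
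\qquad\qquad
\frac{a\text{ is disjoint from }\alpha\qquad T_o\xrightarrow{a}T'_o\text{ for all }o}
{\alpha(T_o)_o\xrightarrow{a}\alpha(T'_o)_o}
\]
A \emph{run} of $T$ is a finite sequence $w$ of actions that $T$ can perform, and $T/w$ is the tree reached. The runs of $P$ are those of $T_P$. A run is \emph{in order} if it uses only the first rule.

The \emph{concrete semantics} of~\cite{CM23} has the same two rules on pairs $(T,s)$, where $s$ gives the memory of each process. The first rule evaluates guards and expressions in the leader's memory, and a value communication updates the receiver's memory. Its label is $\mathsf{com}(p,v,q)$, $\mathsf{sel}(p,q,l)$, or $\tau(p)$ for a test or an entry. In the second rule, all premises must have the same label and final memory. We call finite sequences of concrete steps \emph{executions}.

A concrete step may execute different instructions in two branches, if their labels and effects happen to coincide. Otherwise it is \emph{uniform}. The uniform executions from $s$ correspond to the runs whose outcomes agree with the values of the guards.

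For sequences of actions, write $u\sqsubseteq w$ if, for each process, its actions in $u$ form a prefix of its actions in $w$.

\begin{lemma}\label{lem:steps}
Let $T$ be a tree.
\begin{enumerate}
\item $T$ can perform $\alpha^o$ iff, on every maximal path, the first node that shares a process with $\alpha$ exists and is labelled $\alpha$. We then say that $\alpha$ is \emph{enabled}. The step replaces each of these nodes by its $o$-subtree. Distinct enabled instructions are disjoint and commute.
\item Let $\alpha$ be enabled and $w$ be a run. If all actions of $w$ are disjoint from $\alpha$, then $\alpha$ is enabled in $T/w$. Otherwise, the first action that is not disjoint is some $\alpha^o$, and moving it to the front gives a run to the same tree.
\item If $u\sqsubseteq w$ are runs, then swaps of adjacent disjoint actions turn $w$ into a run $uv$ with $T/uv=T/w$. We call $v$ the \emph{remainder}.
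\end{enumerate}
\end{lemma}
\begin{proof}
(1) The nodes are found by induction on the derivation. Conversely, they lie at bounded depth by K\"onig's lemma, and induction on the depth gives a derivation. If two enabled instructions share a process, then on any path the node of each is no later than that of the other, so they are equal. If they are disjoint, performing one does not change which node is first for the other on a surviving path. Item~(2) follows by induction on $w$. For~(3), use~(2) to move the actions of $u$ forward one at a time.
\end{proof}

Different processes can be in different procedure calls at the same time. A process is \emph{at stage $g$} after $w$ if it has $g$ entries in $w$.

\begin{lemma}\label{lem:stages}
A sequence $w$ of actions is a run of $T_X$ iff the following hold.
\begin{enumerate}
\item Just before each action, its processes are at the same stage, called the stage of the action.
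\item There are procedures $X=X_0,X_1,\dots$, one for each stage reached, such that the subsequence $w^g$ of actions of stage $g$ is a run of $B_{X_g}$ whose entries name $X_{g+1}$.
\end{enumerate}
In this case, let $R_g=B_{X_g}/w^g$. An instruction is enabled in $T_X/w$ iff its processes are at a common stage $g$ and it is enabled in $R_g$. No process at a stage above $g$ occurs in $R_g$. The root instruction of $T_X/w$, if any, is that of the first $R_g$ that is not a leaf.
\end{lemma}
\begin{proof}
We use induction on $w$, with the following invariant. If $j$ is the highest stage reached, then $T_X/w$ is obtained by attaching $R_{g+1}$ at every leaf of $R_g$ for $g<j$, and $T_Y$ at every $Y$-leaf of $R_j$.

Let $p$ be at stage $g$. It does not occur in $R_i$ for $i<g$, because the entry it performed there was its last node on every path. If it occurs on a path beyond $R_g$, then by well-formedness that path has an entry of $p$ in $R_g$. So the first node of $p$ on any path lies in $R_g$. By \cref{lem:steps}(1), the enabled instructions are as stated, and a step changes only the corresponding $R_g$. After an entry into $Y$, all surviving leaves of $R_g$ are $Y$-leaves, so the invariant is preserved.
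\end{proof}

We keep the notation $X_g$, $w^g$ and $R_g$ throughout.

\subsection{Processes}

A \emph{network} assigns behaviours to finitely many processes, and $\End$ to all others.
\begin{align*}
Q::={}&q!e;Q\mid q?x;Q\mid q\oplus l;Q\mid q\,\&\,\{l:Q_l\}_{l\in I}\\
&\mid\Cond{b}{Q_1}{Q_2}\mid\Call X\mid\End\qquad\qquad I\subseteq\{\lft,\rgt\}
\end{align*}
A send and a receive that name each other synchronise. So do a selection and a branching that offers its label. Conditionals and calls are local steps; a call is an entry, after which the process continues with its own definition of $X$.

Networks thus have runs and executions with the same labels as trees, and $N/\xi$ is the network reached by a run $\xi$. Since each prefix names its partner, distinct instructions that a network can perform are disjoint and commute. A network is \emph{finite-state} if its runs reach finitely many networks, as is the case when it has finitely many procedures.

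\subsection{Endpoint Projection (EPP)}

The projection of a choreography on $r$ keeps the part that $r$ plays in each instruction. A selection becomes a branching with one label at its receiver. The term $\Call Y$ becomes $\Call Y$ if $r\in\ps(Y)$, and $\End$ otherwise. At a conditional of another process, the projections of the branches are \emph{merged}. Merging is partial: it requires the same construct on both sides and proceeds recursively, except that two branchings from the same process pool their labels and merge on the common ones. A program is \emph{projectable} if every $C_X$ has a projection on every process in $\ps(X)$.

A \emph{pruning} of a behaviour is obtained by removing some options from its branchings. Two standard facts follow by structural induction (see~\cite{CMP22}). The arguments of a merge are prunings of its result, and any two prunings of $Q$ can be merged into a pruning of $Q$.

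A network \emph{follows} a tree if, for every maximal path and every process $r$, the behaviour of $r$ can play its part in the actions on that path, in order, and is then $\End$ if $r$ has finitely many of them. By the first fact, the projection of a projectable program follows its tree. We need the following form of the EPP theorem.

\begin{lemma}\label{lem:epp}
If $N$ follows $T$, then they have the same runs and the same executions, and all executions of $T$ are uniform.
\end{lemma}
\begin{proof}
If a node is the first on some path for all of its processes, then $N$ can perform its instruction. In particular, $N$ can perform every instruction enabled in $T$.

Conversely, suppose that $N$ can perform $\alpha$, and take a maximal path. The processes of $\alpha$ are not at $\End$, so they occur on it. The first node involving one of them matches the current prefix of that process. It therefore has the same processes as $\alpha$, is first for all of them, and is labelled $\alpha$. Hence $\alpha$ is enabled. By \cref{lem:steps}(1), $N/\alpha^o$ follows $T/\alpha^o$.

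Finally, each node executed by a concrete step of $T$ has the processes of the label and is first for them on its path. So $N$ can perform all their instructions. These share a process, and are therefore equal.
\end{proof}

\section{Amendment}
\label{sec:amend}

We compare our amendment with arbitrary implementations. In a network, we allow any prefixes, including conditionals and calls, to be marked as hidden. A step is \emph{hidden} if the prefix of its leader is marked, and $\vis(\xi)$ is $\xi$ without its hidden steps. We call $\vis(\xi)$ a \emph{visible trace}.

\begin{definition}
A network $N$ is \emph{lossless} for $P$ if, for every run $\xi$ of $N$, the sequence $w=\vis(\xi)$ is a run of $P$ and the visible traces of $N/\xi$ are exactly the runs of $T_P/w$.
\end{definition}

Since $T_P$ is deterministic and has no hidden steps, this is weak bisimilarity. The tests and entries of $P$ are visible, as they are in~\cite{CM23}.

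Our amendment adds fresh \emph{auxiliary} processes to the \emph{original} ones. Its hidden steps are those that involve an auxiliary, and the definition applies to it unchanged. The \emph{erasure} of a tree is obtained by deleting the nodes that involve an auxiliary.

\begin{theorem}[Amendment Theorem]\label{thm:main}
From any program $P$ one can compute, in polynomial time, a program $A$ with the following properties.
\begin{enumerate}
\item $A$ is well-formed and projectable. It arises from $P$ by adding auxiliaries to the sets $\ps(X)$ and inserting selections that involve them.
\item If $(T_A,s)$ has an execution $\sigma$ to $(T',s')$, then $(T_P,s)$ has the execution $\vis(\sigma)$ to $(T,s')$, where $T$ is the erasure of $T'$. Moreover, $A$ cannot perform infinitely many hidden steps in a row.
\item Every execution of $(T_P,s)$ extends to an execution $\sigma$, reaching some $(T,s')$, with the following property. There is an execution of $(T_A,s)$ to some $(T',s')$ such that $T$ is the erasure of $T'$, and whose visible trace arises from $\sigma$ by swapping adjacent disjoint labels.
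\item If some finite-state network is lossless for $P$, then so are $A$ and its projection.
\end{enumerate}
\end{theorem}

Under the hypothesis of~(4), every uniform execution of $P$ is thus reproduced with no extension and no swaps.

\subsection{Definition}

The idea is that each process keeps a partial view of the current procedure call. It waits to hear about another process only when it could not act earlier in the choreography either. News is left in buffers, so that its sender need not wait for it to be read. We first describe this as a network, and then read the amended program off that network.

\subparagraph{What to wait for.}
Let $u$ be a run of $B_X$. A process $p$ is \emph{live} at $u$ if it occurs in $B_X/u$. An instruction enabled in $B_X/u$ is \emph{needed} by $p$ if it occurs in every run of $B_X/u$ in which $p$ acts.

\begin{definition}
$P$ is \emph{sequential} if, for every $X$ and every run $u$ of $B_X$, every process that is live at $u$ needs some instruction.
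\end{definition}

For $p$ live at $u$, let $\nxt_X(p,u)$ be:
\begin{enumerate}
\item[(a)] the enabled instruction that involves $p$, if there is one;
\item[(b)] otherwise, the first instruction needed by $p$ in some fixed order, if there is one;
\item[(c)] otherwise, the root of $B_X/u$.
\end{enumerate}
In case~(a), the instruction is needed by \cref{lem:steps}(2). In cases~(b) and~(c), it is not an entry. For~(b), follow a path on which $p$ occurs and skip the entries of other processes: this is a run, so those entries are not needed. For~(c), a root that is an entry is followed only by entries, so~(a) would apply.

The \emph{views} of $p\in\ps(X)$ in $X$ are defined inductively. The empty run is a view. If $p$ is live at a view $u$ and $\alpha=\nxt_X(p,u)$ is not an entry, then every $u\alpha^o$ is a view.

Let $E_X$ be the set of pairs $(q,p)$ for which there are a procedure $Y$, equal to or reachable from $X$, and a view $u$ of $p$ in $Y$, such that $\nxt_Y(p,u)$ is led by $q$ and does not involve $p$. We call $(q,p)$ a \emph{link}. Its endpoints are the \emph{writer} $q$ and the \emph{reader} $p$, and both are in $\ps(X)$. If $X$ calls $Y$, then $E_Y\subseteq E_X$.

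\subparagraph{Buffers.}
We refer to selection labels as bits. Let $h$ be the largest number of instructions on a path of any $B_X$. Give $\End$ and the procedure names distinct codes of $d\ge1$ bits, with $d$ as small as possible. Put
\[
m=h+d,\qquad k=|\ps(\main)|\cdot(\text{number of procedures}),\qquad L=(k+1)m .
\]
Each link has $2L+1$ auxiliaries: a \emph{gate}, a chain of $L$ \emph{relays} from the writer to the gate, and a chain of $L$ relays from the reader to the gate. Let $\ps^+(X)$ consist of $\ps(X)$ and the auxiliaries of the links in $E_X$. In procedure $X$, these auxiliaries behave as follows.
\begin{itemize}
\item A relay receives a bit and passes it on, $m$ times.
\item A gate performs $m$ rounds. In each, it receives a bit from the reader's chain (the \emph{command}) and then a bit from the writer's chain. If the round is among the first $h$ and the command is $\rgt$, it sends the writer's bit directly to the reader (the \emph{answer}).
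\end{itemize}
Each auxiliary then inspects its last $d$ bits, or its last $d$ commands in the case of a gate. If they encode a procedure $Y$ such that its link is in $E_Y$, it continues as $\Call Y$. Otherwise it continues as $\End$.

\subparagraph{The original processes.}
In procedure $X$, a process $p\in\ps(X)$ starts with the empty view. At view $u$, with $\alpha=\nxt_X(p,u)$ if $p$ is live, it follows the first applicable case.
\begin{enumerate}
\item If $p$ is not live, or $\alpha$ is an entry $p{:}Y$, then $p$ \emph{closes}. On each link in $E_X$ of which it is an endpoint, it sends $\lft$ until it has sent $h$ bits in this call, and then the code of $\End$ or of $Y$, respectively. It continues as $\End$ or $\Call Y$.
\item If $\alpha$ involves $p$, then $p$ plays its part in $\alpha$, with some outcome $o$, and its view becomes $u\alpha^o$. If $p$ leads $\alpha$, it then sends $o$ on each link $(p,r)\in E_X$ such that $r$ is not in $\alpha$.
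\item Otherwise, let $q$ lead $\alpha$. Process $p$ sends $\rgt$ on the link $(q,p)$ and waits for an answer $o$ among the outcomes of $\alpha$. Its view becomes $u\alpha^o$.
\end{enumerate}
Views have length at most $h$. Hence this is a finite behaviour, in which the view is just the position in the code, and an endpoint sends exactly $m$ bits on a link in each call.

Let $N_X$ be the network in which the processes of $\ps^+(X)$ start with their behaviours for $X$. It is finite-state. It cannot perform infinitely many hidden steps in a row: an original process takes finitely many steps between its entries, which are visible, and an auxiliary takes boundedly many steps per bit received.

\begin{lemma}\label{lem:views}
If $\xi$ is a run of $N_X$, then $w=\vis(\xi)$ is a run of $T_X$. If an original process $p$ is then at stage $g$ with view $u$, we have $u\sqsubseteq w^g$, and $p$ does not act in the remainder. A gate that is ready to answer can do so.
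\end{lemma}
\begin{proof}
We first note three consequences of the first two claims. For $p$, $g$ and $u$ as in the statement, \cref{lem:steps} gives the following.
\begin{enumerate}
\item[(V1)] If $p$ occurs in $R_g$, then it is live at $u$.
\item[(V2)] If $p$ is live at $u$, then $\nxt_{X_g}(p,u)$ occurs in the remainder or is enabled in $R_g$. If it involves $p$, it is enabled in $R_g$.
\end{enumerate}
Now take an endpoint $r$ of a link in $E_{X_g}$, and $j<g$. If $r$ has left stage $j$, it sent the code of $X_{j+1}$ there. If it is still at stage $j$, it occurs in $R_j$, since $r\in\ps(X_{j+1})$. By (V1) and (V2), it can then close only with that same code. This gives the third consequence.
\begin{enumerate}
\item[(V3)] The auxiliaries of a link in $E_{X_g}$ do not reach $\End$ before handling $(g+1)m$ bits or rounds. The gate uses the $i$-th bit of each endpoint in its $i$-th round, counting over all stages.
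\end{enumerate}

We proceed by induction on $\xi$. Only visible steps and answers change $w$ or a view.

In a visible step, a participant $p$ at stage $g$ plays its part in an instruction that is enabled in $R_g$, by (V2). A second participant occurs in $R_g$, so its stage is at most $g$. By symmetry the stages are equal, and then so are the two instructions. By \cref{lem:stages}, the step extends $w$ to a run. By \cref{lem:steps}(2), the action is disjoint from the remainder of each participant, so appending it to their views preserves the claim. After an entry the view is empty, and the claim is immediate.

Suppose that a gate is ready to answer $p$, which waits at view $u$ for an instruction $\alpha$ led by $q$. Call an action \emph{reportable} if it is led by $q$, is not an entry, and does not involve $p$. If $u$ contains $i-1$ reportable actions, then this is the $i$-th request of $p$ on this link in stage $g$. By (V3), the answer is bit number $gm+i$ of $q$.

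If $\alpha$ were not in the remainder, it would be enabled in $R_g$, and $q$ would not act in the remainder. Then $q$ would be at stage at most $g$, and not closing stage $g$ by (V1) and (V2). It would have sent at most $gm+i-1$ bits, a contradiction. So the first action of $q$ in the remainder is some $\alpha^o$. This is the $i$-th reportable action of $w^g$, so the answer is $o$, which $p$ accepts. Finally, $u\alpha^o\sqsubseteq w^g$ by \cref{lem:steps}(2).
\end{proof}

A run $w$ of $T_X$ is \emph{balanced} if, whenever an endpoint of a link in $E_{X_g}$ is at stage $g$ after $w$, the other endpoint is at stage at least $g-k$. In-order runs are balanced, because all entries into stage $g-1$ precede all entries into stage $g$. A network is \emph{quiet} if it can perform no hidden selection, even after some entries by auxiliaries.

\begin{lemma}\label{lem:quiet}
Suppose that $N_X/\xi$ is quiet and $w=\vis(\xi)$ is balanced.
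\begin{enumerate}
\item Let an endpoint $r$ of a link in $E_{X_g}$ be at stage $g$. If $r$ has sent $i$ bits on the link and the other endpoint has sent $i'$, then the gate has completed $\min(i,i')$ rounds.
\item No original process is about to send a hidden selection. If one waits for an answer about $\alpha$, then $\alpha$ is not in its remainder.
\item Let $\rho$ be enabled in $T_X/w$. If $\rho$ is the root of $T_X/w$, or case~(c) applies at no view, then $N_X/\xi$ can perform $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the auxiliaries have performed their pending entries. By (V3), none of those considered below has terminated too early.

(1) Otherwise the gate is in a round $j\le\min(i,i')$. If it is ready to answer, it can do so. If it waits for a bit, that bit has been sent and is the oldest in its chain, so it can advance. Both cases contradict quietness.

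(2) Suppose that $r$ is about to send, so $i<(g+1)m$. All $L$ relays of its chain hold a bit, since otherwise the first empty one could receive. By~(1), $i\ge L+\min(i,i')$. Hence $i'\le i-L<(g-k)m$, and the other endpoint is below stage $g-k$. This contradicts balance.

If $r$ waits for the answer to its $i$-th command, then $i'<i$ by~(1). If $\alpha$ were in the remainder, the writer would have performed it. Having no pending send, it would also have sent the outcome. As in \cref{lem:views}, this is its $i$-th bit, a contradiction.

(3) The processes of $\rho$ are at some stage $g$, and $\rho$ is enabled in $R_g$. Let $p$ be one of them, with view $u$ and remainder $v$. It is live by (V1). Put $\alpha=\nxt_{X_g}(p,u)$.

In case~(a), $\alpha$ is enabled in $R_g$ by (V2), so $\alpha=\rho$. By~(2), $p$ is ready to play its part.

In the other cases, $p$ waits for an answer, $\alpha$ is not in $v$, and $\alpha\ne\rho$. In case~(b), $v$ followed by an action of $\rho$ is a run in which $p$ acts and the needed instruction $\alpha$ does not occur, which is impossible. In case~(c), $\alpha$ is still the root of $R_g$. But then $\rho$ is the root of $T_X/w$ by hypothesis, and hence of $R_g$ by \cref{lem:stages}, which is also impossible.
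\end{proof}

\subparagraph{The amended program.}
To obtain the new body $A_X$, traverse $C_X$ while running $N_X$. At each subterm, first perform hidden selections until none is possible, and insert them in front of the subterm. Stop if the subterm is $\End$ or a call. Otherwise perform its first instruction in the network and continue, treating the two outcomes of a test separately.

No entry is performed during this traversal. An auxiliary that entered the next call would wait for a bit that nobody sends at stage $0$. So the network is quiet after each batch of selections, and \cref{lem:quiet}(3) shows that the next instruction can be performed.

The program $A$ has the procedure names of $P$, with bodies $A_X$ and process sets $\ps^+(X)$.

\begin{example}
In~\eqref{eq:source}, the only link is $(p,q)$. Process $p$ evaluates $b$ and hands the outcome to a relay. Independently, $q$ sends its value to $r$. Only then does $q$ need the test, and ask the gate for its outcome.
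\end{example}

\subsection{Syntactic Properties}

\begin{lemma}\label{lem:syntax}
$A$ is well-formed and projectable, and $N_\main$ follows $T_A$.
\end{lemma}
\begin{proof}
Well-formedness holds because $\ps^+(Y)\subseteq\ps^+(X)$ whenever $X$ calls $Y$.

Suppose that the traversal of $C_X$ stops at $\Call Y$. Then $R_0$ consists of the entries of $\ps(Y)$. By \cref{lem:quiet}(2) and (V2), every original process has finished closing: otherwise an instruction other than an entry would be enabled in $R_0$. By (V1) and (V2), those in $\ps(Y)$ are at $\Call Y$ and the others are at $\End$.

By \cref{lem:quiet}(1), all auxiliaries have handled their $m$ bits or rounds. Every code sent is that of $Y$ or $\End$, and on the links in $E_Y$ both codes are that of $Y$. So the processes in $\ps^+(Y)$ are at $\Call Y$, and all others are at $\End$. In the same way, all processes are at $\End$ when the traversal stops at $\End$. Concatenating the paths of successive calls shows that $N_\main$ follows $T_A$.

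For projectability, we show by induction that each subterm of $A_X$ projects on $r$ to a pruning of the behaviour that $r$ has at that point of the traversal. We have just treated calls and $\End$. An instruction that involves $r$ was performed by the network, so it matches the current prefix of $r$. An instruction that does not involve $r$ leaves its behaviour unchanged. If that instruction is a test, the two branches project to prunings of one behaviour, and they merge into another such pruning.
\end{proof}

\begin{lemma}\label{lem:time}
The views, the values of $\nxt$ at views, the links and $A$ are computable in polynomial time.
\end{lemma}
\begin{proof}
To test whether $p$ needs $\alpha$ in $B_X/u$, build a run $y$ for each leaf of this tree as follows. Repeatedly perform an enabled instruction other than $\alpha$, with the outcome that keeps the leaf, until there is none.

Every run $z$ that avoids $\alpha$ and keeps the leaf satisfies $z\sqsubseteq y$, by induction on $z$. Indeed, the next instruction of $z$ cannot still be enabled after $y$. By \cref{lem:steps}, it occurs in the remainder, and it has the same outcome there because both runs keep the leaf. So $\alpha$ is needed iff $p$ acts in none of the runs $y$.

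Distinct views of $p$ of equal length keep disjoint nonempty sets of leaves. There are thus at most $h+1$ views per leaf, and the links are found by searching the call graph. Each path of $C_X$ receives at most $|E_X|(2m(L+1)+h)$ selections. The traversal need not write out the behaviours of the auxiliaries, since a counter and $O(m)$ bits describe the state of each.
\end{proof}

\subsection{Semantic Properties}

The next lemma covers all executions, uniform or not.

\begin{lemma}\label{lem:order}
Every execution extends to one whose labels can be turned, by swapping adjacent disjoint labels, into those of an in-order execution with the same final configuration.
\end{lemma}
\begin{proof}
Consider first one step $\gamma\xrightarrow{t}\gamma'$. We claim that $\gamma'$ has an in-order execution $\sigma$, disjoint from $t$, such that $\sigma t$ is an in-order execution of $\gamma$ with the same final configuration. We use induction on the height of the derivation.

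For the first rule, $\sigma$ is empty. For the second, the root is disjoint from $t$, and each of them reads and writes only the memory of its own processes. So the root has the same label and outcome in $\gamma$ and $\gamma'$. The premise for that outcome remains derivable, with the same height, after the root updates the memory. Apply the induction hypothesis and prepend the label of the root.

Now use induction on the length of the execution. After its first step $\gamma\xrightarrow{t}\gamma'$, the rest can be extended and rearranged into an in-order execution of $\gamma'$. In-order execution is deterministic, so after extending further we may write it as $\sigma\sigma'$. Then $t\sigma\sigma'$ can be rearranged into $\sigma t\sigma'$, which is in order.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}(1)--(3)]
\Cref{lem:syntax,lem:time} give~(1) and the time bound. By \cref{lem:epp}, the program $A$, its projection and $N_\main$ have the same runs and executions, and those of $A$ are uniform.

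The erasure of $T_A$ is $T_P$, and hidden nodes have one subtree. By \cref{lem:steps}(1), a visible step of a tree is a step of its erasure, and a hidden step leaves the erasure unchanged. Hidden steps do not touch the memory, and $N_\main$ cannot perform infinitely many in a row. This proves~(2).

For~(3), \cref{lem:order} reduces the claim to in-order executions. These are uniform, and the corresponding runs are balanced. We reproduce one step at a time, by performing hidden steps until the network is quiet and then applying \cref{lem:quiet}(3).
\end{proof}

\begin{lemma}\label{lem:sufficient}
If case~(c) applies at no view and every run of $P$ is balanced, then $A$ and its projection are lossless for $P$.
\end{lemma}
\begin{proof}
It suffices to consider $N_\main$. By \cref{lem:views}, its visible traces are runs of $P$. After any run $\xi$, hidden steps lead to a quiet network. By \cref{lem:quiet}(3), that network can perform every action of $T_P/\vis(\xi)$. Iterating gives every run of this tree.
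\end{proof}

\subsection{Optimality}

We now show that the hypotheses of \cref{lem:sufficient} hold whenever a finite-state lossless network exists. The first step is that a process in a network always waits for something definite.

\begin{lemma}\label{lem:wait}
Suppose that $p$ acts in some run of a network $N$. Then $N$ can perform an instruction $\beta$ such that every run in which $p$ acts contains that step, with some outcome, and the step can be moved to the front. The same holds for executions from a given memory.
\end{lemma}
\begin{proof}
Let $p_0=p$. If $N$ can perform an instruction involving $p_i$, let $\beta$ be that instruction. Otherwise the prefix of $p_i$ names a partner $p_{i+1}$ that does not match it. Then $p_{i+1}$ acts strictly before $p_i$ in every run in which $p_i$ acts. Since $p$ acts in some finite run, the sequence stops.

Hence, whenever $p$ acts, so does a process of $\beta$. The first step involving such a process is $\beta$, because prefixes name their partners. The earlier steps are disjoint from it and commute with it.
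\end{proof}

\begin{lemma}\label{lem:necessary}
If a finite-state network $N$ is lossless for $P$, then $P$ is sequential and its runs form a regular language.
\end{lemma}
\begin{proof}
The runs of $P$ are the visible traces of a finite automaton, so they form a regular language.

Let $p$ be live at a run $u$ of $B_X$, and choose $w$ with $T_P/w=T_X/u$. Among the networks reached from $N$ with visible trace $w$, choose $N'$ with a shortest possible run containing a visible action of $p$. Let $\beta$ be given by \cref{lem:wait} for $N'$. This step is visible, since otherwise performing it first would contradict the choice of $N'$. So $\beta$ is enabled in $T_X/u$.

Every run of $B_X/u$ in which $p$ acts is a visible trace of $N'$, and therefore contains $\beta$. In particular, the processes of $\beta$ occur in $B_X/u$. By \cref{lem:stages}, $\beta$ is enabled there, and so it is needed by $p$.
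\end{proof}

Say that a run has \emph{gap} $n$ if, for some $g$, a link in $E_{X_g}$ has one endpoint at stage $g$ and the other at stage $g-n$. A run is unbalanced iff it has a gap above $k$. By \cref{lem:stages}, we may then replace it by $w^0w^1\cdots w^{g-1}$.

\begin{lemma}\label{lem:pump}
If $P$ has an unbalanced run, then it has runs with arbitrarily large gaps, and also an unbalanced run of length at most $2kh$.
\end{lemma}
\begin{proof}
Take an unbalanced run $w^0\cdots w^{g-1}$, with endpoints at stages $g$ and $g'<g-k$. Let $K_j$ be the set of processes of $P$ that reach stage $j$. For $j\le g$ these sets are nonempty and decreasing, so there are at most $k$ distinct pairs $(X_j,K_j)$. If the pairs at $i<j$ are equal, then by \cref{lem:stages} the block $w^i\cdots w^{j-1}$ can be repeated or deleted.

There is such a block with $g'<i<j\le g$, and repeating it increases the gap. Deleting such blocks with $j\le g-k$ keeps the run unbalanced, and eventually gives $g<2k$.
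\end{proof}

\begin{lemma}\label{lem:regular}
If $P$ is sequential and its runs form a regular language, then every run of $P$ is balanced.
\end{lemma}
\begin{proof}
Suppose not, and fix a deterministic finite automaton for the runs. By \cref{lem:pump}, there are a run $w=w^0\cdots w^{g-1}$ and a link $(q,p)\in E_{X_g}$ with endpoints at stages $g$ and $g'$, where $g-g'$ exceeds the number of states. Two of the prefixes $w^0\cdots w^{j-1}$ with $g'<j\le g$ lead to the same state. Write them as $v$ and $vy$. All the runs $vy^t$ then have the same continuations.

Let $K$ be the set of processes that act in $y$. It contains exactly one of $p$ and $q$. Every process in $K$ has an entry in $y$, since otherwise it would act unboundedly often in a single stage.

As $P$ is sequential, the link comes from a view $u$ of $p$, in a procedure $Y$ equal to or reachable from $X_g$, at which $p$ needs an instruction led by $q$. Extend $w$ to a run $vz$ with $T_P/vz=T_Y/u$: finish $R_0,\dots,R_{g-1}$ in order, follow a path to $T_Y$, and perform $u$. Let $z'$ be a run of $B_Y/u$ in which $p$ acts.

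Take $t>|vzz'|$ and consider the run $vy^tzz'$. During $z'$, the processes in $K$ are at stages at least $t$, and all others are at stages below $t$. So each action of $z'$ lies entirely inside $K$ or entirely outside it, and the two kinds never have the same stage. Let $z''$ consist of the actions of $z'$ on the same side as $p$.

Replacing $z'$ by $z''$ removes a suffix from the actions of some stages, and changes the stage of no remaining action. By \cref{lem:stages}, $vy^tzz''$ is a run, and hence so is $vzz''$. Thus $z''$ is a run of $T_Y/u$. It is also a run of $B_Y/u$, since no process acts after its entry. But $p$ acts in $z''$ and $q$ does not, although $p$ needs an instruction of $q$.
\end{proof}

\begin{theorem}\label{thm:char}
For every program $P$, the following are equivalent.
\begin{enumerate}
\item Some finite-state network is lossless for $P$.
\item $P$ is sequential and its runs form a regular language.
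\item Case~(c) applies at no view, and every run of $P$ is balanced.
\item The amendment $A$ and its projection are lossless for $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
\Cref{lem:necessary} gives (1)$\Rightarrow$(2). Sequentiality excludes case~(c), so \cref{lem:regular} gives (2)$\Rightarrow$(3). \Cref{lem:sufficient} gives (3)$\Rightarrow$(4). The projection of $A$ is finite-state, so (4)$\Rightarrow$(1).
\end{proof}

This also completes the proof of \cref{thm:main}.

\section{Implications of Amendment}
\label{sec:implications}

\begin{example}
The two counterexamples of~\cite{CM23} are~\eqref{eq:source} and
\[
p.e\to q.x;\ \Cond{r.b}{(r.e'\to p.y;\ \End)}{\End}.
\]
In each of their states, either only one instruction is enabled or every live process takes part in an enabled instruction. So both are sequential. They have finitely many runs, and therefore our amendment is lossless for both.
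\end{example}

\begin{example}
Let $\main$ call the procedure $X$ with body
\[
\Cond{r.b}{(p.e\to q.x;\ \Call X)}{(q.e\to p.x;\ \Call X)}.
\]
Here $(r,p)$ is a link, and $r$ can iterate on its own. Some run is unbalanced, so no finite-state network is lossless.
\end{example}

Amendment does not have to decide whether it can be lossless. Unless $\mathrm{P}=\mathrm{NP}$, that question is harder than producing the repair.

\begin{theorem}\label{thm:complexity}
Deciding whether a program has a finite-state lossless network is coNP-complete. For programs without calls, it takes polynomial time.
\end{theorem}
\begin{proof}
We use condition~(3) of \cref{thm:char}. Its first half is decidable in polynomial time by \cref{lem:time}. Its second half is trivial without calls. In general, a violation has a short witness by \cref{lem:pump}, which can be checked with \cref{lem:stages}.

For hardness, take a nonempty formula in 3-CNF. We use processes $c$ and $f$, and processes $x$ and $\bar x$ for each variable $x$. There is a procedure for each variable, followed by one for each clause. They are arranged in a cycle, $\main$ calls the first, and all have the full set of processes. Write $X'$ for the next procedure and $p\to q$ for a value communication. The body for a variable $x$ is
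\[
\Cond{c.b}{(c\to x;\ f\to\bar x;\ \Call{X'})}{(c\to\bar x;\ f\to x;\ \Call{X'})}.
\]
The body for a clause uses two nested tests at $c$ to choose one of its literals $\lambda$, and continues as $c\to\lambda;\ \Call{X'}$.

This program is sequential. While a test remains in a body, only that test and entries are enabled. Entries enable nothing in the body, so a live process without an enabled instruction needs the test. Once no test remains, every live process has an enabled instruction. It also follows that $(c,f)$ belongs to every $E_X$.

Given a satisfying assignment, $c$ and the true literals can go around the cycle forever on their own, with $c$ always choosing a true literal. Hence some run is unbalanced.

Now let the formula be unsatisfiable, and consider the $t$-th trip around the cycle in any run.
\begin{itemize}
\item If some process has completed it, then $c$ has begun it. Indeed, every process has a communication in the procedure of some variable, and it is not enabled before the test.
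\item If $c$ has completed it, then $f$ has begun it. The literals chosen by $c$ for the variables form an assignment, which falsifies some clause. There $c$ contacts a false literal, which must first have been contacted by $f$.
\item If $c$ and $f$ have completed it, then all literals have begun it.
\end{itemize}
So no process is more than three trips ahead of another. By \cref{lem:pump}, all runs are balanced.
\end{proof}

Next, we show that no amendment is exact for all choreographies, even in the concrete semantics and without recursion. Let $M$ be $r.e\to r'.x;\ \End$, and let $\mathit{Or}$ be
\[
\Cond{p.b}{(\Cond{q.b'}{M}{M})}{(\Cond{q.b'}{M}{\End})}.
\]
The communication becomes enabled as soon as \emph{either} guard is found to hold.

\begin{proposition}\label{prop:or}
From a memory in which both guards hold, no network has as its concrete visible traces exactly the executions of $\mathit{Or}$.
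\end{proposition}
\begin{proof}
Suppose that some network does, and let $t$ be the label of the communication. Distinct concrete steps of a network commute, so hidden steps do not change its set of visible traces. Among the configurations reachable by hidden steps, choose one with a shortest possible execution containing a visible $t$.

\Cref{lem:wait}, applied to $r$, gives a step $\beta$, which is visible by minimality. Both $\tau(p)\,t$ and $\tau(q)\,t$ are executions of $\mathit{Or}$, so both contain the label of $\beta$. That label is therefore $t$. But $t$ alone is not an execution of $\mathit{Or}$.
\end{proof}

Suppose that a projectable amendment of $\mathit{Or}$ satisfied both directions of the correspondence in~\cite{CM23} without permutations. Hide all its selections. Since executions are closed under prefixes, its visible traces would be the executions of $\mathit{Or}$. By \cref{lem:epp}, its projection would contradict \cref{prop:or}.

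Finally, we justify the use of auxiliaries.

\begin{proposition}\label{prop:aux}
There is a choreography on $p$, $q$ and $r$ for which our amendment is lossless, but no network on these three processes alone is.
\end{proposition}
\begin{proof}
Let $\eta_0=p.e\to q.x$, $\eta_1=p.e\to q.y$ and $\eta_2=q.e\to p.y$. Take
\[
\eta_0;\ \Cond{r.b}{D_1}{D_2},\qquad D_i=\Cond{r.b'}{(\eta_i;\End)}{(\eta_i;\End)}.
\]
In each state, either only one instruction is enabled or every live process takes part in one. So \cref{thm:char} applies.

Suppose that a network on $p$, $q$ and $r$ is lossless. Take a run with visible trace $\eta_0\,t\,\eta_1\,t'$, where $t$ and $t'$ are the two tests with outcome $\lft$. Order its steps by the transitive closure of ``occurs earlier and shares a process''. Every downward-closed set of steps forms a run. Since $\eta_0\eta_1$ is not a run of the choreography, $t<\eta_1$. So some communication $\kappa$ between $r$ and one of $p,q$ satisfies $t<\kappa<\eta_1$. From its position in the run, $\eta_0<\kappa<t'$.

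Now perform all steps except $\eta_0$ and those above it. Then $p$ and $q$ are at $\eta_0$. The next step of $r$ is its first step above $\eta_0$, which must be a communication with $p$ or $q$. So the network can perform only $\eta_0$. In the choreography, however, $r$ can still perform a test.
\end{proof}

\section{Related Work}
\label{sec:related}

The closest work is that of Cruz-Filipe and Montesi~\cite{CM23}, which corrects and certifies the amendment of~\cite{CM20}. Their procedure is simpler than ours and adds no processes, and their correspondence also covers infinite sets of procedures. For finite programs, \cref{thm:main} removes extension and permutation from one direction of that correspondence and restricts the permutations in the other. It also gives weak bisimilarity whenever a finite-state network can.

Lanese, Montesi and Zavattaro~\cite{LMZ13} already use fresh roles and hidden communications for amendment, and they preserve weak traces. Their language has no recursion, and has explicit parallel composition and nondeterministic choice instead of out-of-order execution. \Cref{prop:or} shows that their unconditional result has no analogue in CC. Basu and Bultan~\cite{BB16} repair unrealisable choreographies given as automata.

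Another line of work enlarges the class of protocols that can be compiled without added messages. Examples are the complete projection of Li et al.~\cite{LSWZ23} for asynchronous session types, and the proof-theoretic projection of Acclavio et al.~\cite{AMMP26}. Symbolic semantics for choreographies appear in~\cite{AMP24,AMMQ26}. Unlike~\cite{AMMQ26}, we retain the entry steps of CC.

Several of our tools come from other settings. Needed instructions adapt the sequentiality indices of Kahn and Plotkin~\cite{KP93} and the needed redexes of Huet and L\'evy~\cite{HL91}. The choreography $\mathit{Or}$ is a form of parallel or~\cite{P77}. Panangaden, Shanbhogue and Stark~\cite{PSS90} study sequentiality for dataflow networks. Balance is related to the bounded, or locally synchronised, message sequence graphs of~\cite{AY99,MP99}, and our reduction is modelled on the coNP-hardness of recognising those graphs. Building a buffer from one-place cells is classical~\cite{Mil89}, and auxiliary processes encode asynchrony in choreographies in~\cite{CM17}. Reading $A$ off a network is a simple case of choreography extraction~\cite{CLM17}.

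\section{Conclusion}
\label{sec:conclusion}

There are exactly two obstacles to repairing a choreography without changing its runs. A process may have no definite instruction to wait for, or two processes that must exchange information may drift arbitrarily far apart. A single polynomial-time amendment is lossless whenever neither occurs, and remains correct when they do.

Our optimality result concerns behaviour, and we have not tried to minimise the number of selections or auxiliaries. It also treats guards as uninterpreted and procedure entries as visible. Reasoning about data, or hiding entries, may allow more programs to be repaired exactly. We leave these variants open.

\end{document}
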